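# A short proof of the classification of 3-manifold groups and spines of Fibonacci type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howie and Williams determined which groups of Fibonacci type (with two exceptions) are 3-manifold groups, and which of their presentations are spines. We give simpler proofs of both theorems. The spines are found by counting the faces of a cubic graph, without the classification of the groups. For the groups, three explicit angle assignments replace the asphericity classifications used before, and a linking form replaces the computer calculations for the four sporadic groups.

## 1. Introduction

Let
$$G=G_n(m,k)=\langle x_i\ (i\in\mathbb Z_n)\mid x_ix_{i+m}=x_{i+k}\rangle ,$$
and let $K$ be the presentation complex. Special cases are the Fibonacci groups $F(2,n)=G_n(1,2)$, the Sieradski groups $S(2,n)=G_n(2,1)$, and the groups $H(n,m)=G_n(m,1)$. As in [HW], we assume $\gcd(n,m,k)=1$, and 3-manifolds need not be closed, compact or orientable.

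Following [CW], put
$$A=k,\qquad B=k-m\qquad\text{in }\mathbb Z_n .$$
Then $A$ and $B$ generate $\mathbb Z_n$. Up to homeomorphism, $K$ is unchanged if we multiply $(A,B)$ by a unit (renumber the generators) or swap $A$ and $B$ (invert the generators). Thus $A=-B$ gives $S(2,n)$, $A=2B$ gives $F(2,n)$, and $A=-2B$ gives $H(n,3)$.

**Theorem A** [HW]. *Exclude the case where $n=9$ and $A$ or $B$ has order 3, that is, $H(9,4)$ and $H(9,7)$. Then $G$ is a 3-manifold group if and only if one of the following holds:*

1. *$2A=0$, $2B=0$ or $A=B$;*
2. *$A=-B$;*
3. *$A=2B$ or $B=2A$, and $n$ is even or $n\in\{5,7\}$.*

*In case 1, $G$ is cyclic. Its order is $1$ if $A$ or $B$ is $0$, is $2^n-1$ if $A=B$, and is $2^{n/2}-(-1)^{m+n/2}$ if $A$ or $B$ has order 2.*

**Theorem B** [HW]. *$K$ is a spine of a 3-manifold if and only if $A=0$, $B=0$ or $A=-B$, or else $n$ is even and either $A=2B$ or $B=2A$. If $A$ or $B$ is $0$, it is a spine of $S^3$.*

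These are Theorems A and B of [HW], with parts (a) and (b) merged.

- In part (a), neither $A$ nor $B$ is a unit, so the only listed condition that can hold is that $A$ or $B$ has order 2. The further condition $\gcd(m,k)=1$ in [HW] is then automatic, since $\gcd(m,k)$ divides $n/2$.
- In part (b), $(A,B)=(1,1-m)$. The equations become $m=0,\ 1,\ n/2+1$ in case 1, $m=2$ in case 2, and $m=-1$ or $2m=1$ in case 3.

### Previous work

To our knowledge, [HW] contains the only previous proof of these theorems. Its proof of Theorem A uses:

- the asphericity classifications of Gilbert–Howie [GH] and Williams [W], which build on the curvature analyses of Bogley–Pride [BP] and Edjvet [Ed];
- machine calculations in $H(7,3)$, $H(8,3)$ and $H(9,3)$, and the theorem that $H(9,3)$ is infinite;
- Ratcliffe's theorem on Euler characteristics [R];
- the constructions of the Fibonacci and Sieradski manifolds [HKM, Si];
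- the orders of the Fibonacci groups.

Theorem B is deduced there from Theorem A and four further lemmas on Whitehead graphs and face-pairing polyhedra.

Merzenich has since shown that $H(9,4)$ is not a 3-manifold group, and that $H(9,7)$ is one if and only if it is cyclic of order 37 (see [CW, §2]). We do not treat these two groups in Theorem A.

### What is new

The statements are old and the proofs are new. Of the five inputs above, we retain only the last:

**(F)** $F(2,5)\cong\mathbb Z_{11}$, $F(2,7)\cong\mathbb Z_{29}$, and $F(2,n)$ is infinite for odd $n\ge 9$.

See [Ha] for $n=7$, Newman's computer-assisted proof [Nw] for $n=9$, and the survey [T] for $n=5$ and for Lyndon's result for $n\ge11$. Everything else about $G_n(m,k)$ is proved below by hand, using these classical general results.

- **(T1)** A word trivial in $G$ bounds a reduced van Kampen diagram. If there is no reduced spherical diagram, then $K$ is aspherical [G].
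- **(T2)** A group acting on a tree fixes a point if it has finitely many generators which, together with their pairwise products, all have fixed points [Se, I.6.5]. An infinite finitely generated group that fixes a point in every action on a tree is one-ended [St].
- **(T3)** A finitely generated 3-manifold group is the group of a compact 3-manifold [Sc]. A compact orientable 3-manifold with one-ended group and no boundary spheres is aspherical, by the sphere theorem [He].
- **(T4)** Finite abelian subgroups of 3-manifold groups are cyclic [Ep, Theorem 9.1].

Several ideas are borrowed. Section 3 uses Neuwirth's description of thickenings [Ne]. Section 4 is a weight test [G] in which angles depend on neighbouring cells, in the spirit of [BP, Ed]. The shift extension in Section 5 is standard [GH]. The use of the Euler characteristic, and of an involution in $F(2,n)$ for odd $n$, follows [HW].

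## 2. The link

Each 2-cell of $K$ is a triangle. Number its sides $x_i,\ x_{i+m},\ x_{i+k}$ by $1,2,3$. Every generator occurs exactly once with each number.

Let $\Gamma$ be the link of the vertex of $K$. Its vertices $u_j$ and $v_j$ are the initial and terminal ends of $x_j$, and its $3n$ edges are the corners of the triangles. The three edge-ends at each vertex inherit the numbers $1,2,3$. We call them *ports*.

| corner | from | to |
|---|---|---|
| $A$-edge | $u_j$, port 1 (tail) | $u_{j+A}$, port 3 (head) |
| $B$-edge | $v_j$, port 2 (tail) | $v_{j+B}$, port 3 (head) |
| spoke | $v_j$, port 1 | $u_{j+m}$, port 2 |

Write $(n,A)$ for $\gcd(n,A)$. The $A$-edges form $(n,A)$ disjoint *$A$-cycles*, and the $B$-edges form $(n,B)$ disjoint *$B$-cycles*. Since $A$ and $B$ generate $\mathbb Z_n$, every $A$-cycle is joined by a spoke to every $B$-cycle. In particular, $\Gamma$ is connected.

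## 3. Proof of Theorem B

A regular neighbourhood of $K$ in a 3-manifold consists of a ball, $n$ one-handles and $n$ two-handles. The graph $\Gamma$ lies in the boundary sphere of the ball.

Put $\sigma_j=1$ if the ports $1,2,3$ run anticlockwise at $u_j$, and $\tau_j=1$ if they run clockwise at $v_j$. Otherwise let these signs be $-1$. The sign at a vertex records on which side of its directed cycle the spoke leaves. The orientation character takes the value $\sigma_j\tau_j$ on $x_j$, so
$$\sigma_j\tau_j\cdot\sigma_{j+m}\tau_{j+m}\cdot\sigma_{j+k}\tau_{j+k}=1.\tag{1}$$

Conversely, any choice of signs determines a cellular embedding of $\Gamma$ in a closed oriented surface. By Euler's formula, this surface is a sphere exactly when there are $n+2$ faces. Suppose that it is a sphere and that $\sigma=\tau$. Attach orientable one-handles to a ball, joining equal ports at $u_j$ and $v_j$. The edges of $\Gamma$ close up into $n$ disjoint curves, and attaching two-handles along them gives a manifold with spine $K$.

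**The signs are forced.** Suppose that $K$ is a spine and $A,B\ne0$. If deleting the vertices of an $A$- or $B$-cycle leaves a connected graph, then all its spokes lie on one side, so its signs are constant. This applies to every $A$- and $B$-cycle unless exactly one of $(n,A)$ and $(n,B)$ equals 1.

In that remaining case we may assume $(n,B)=1<(n,A)=d$. The observation still applies to the $A$-cycles. The spokes along the single $B$-cycle lead to the $d$ different $A$-cycles in turn, and this pattern repeats $n/d\ge2$ times. Any two $A$-cycles are therefore attached at interlaced points, so they lie on opposite sides of the $B$-cycle. Hence $d=2$, and $\tau$ alternates along the $B$-cycle.

In both cases
$$\sigma_{j+A}=\sigma_j,\qquad \tau_{j+B}=\varepsilon\tau_j,$$
where either $\varepsilon=1$, or $\varepsilon=-1$ with $(n,A)=2$ and $(n,B)=1$. Now (1) reads $\sigma_{j+m}=\varepsilon\tau_j$. So $\tau$ also has period $A$, and $m=A-B$ gives $\tau_{j+m}=\varepsilon\tau_j=\sigma_{j+m}$. After reflecting the sphere if necessary,
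$$\sigma_j=\tau_j=\varepsilon^j .$$

**Counting faces.** We count the faces for these signs, now allowing $A$ or $B$ to be $0$. A face boundary entering by port $p$ leaves by port $p+\sigma_j$ at $u_j$, and by port $p-\tau_j$ at $v_j$ (mod 3). Follow a face boundary that enters $u_j$ along a spoke.

*Case $\varepsilon=1$.* It follows an $A$-edge backwards, a spoke, a $B$-edge backwards and a spoke, and enters $u_{j-A-B}$. The faces without spokes are the $A$- and $B$-cycles. So the number of faces is
$$(n,A)+(n,B)+(n,A+B).$$
These three terms $d_1,d_2,d_3$ are pairwise coprime divisors of $n$. Hence
$$d_1+d_2+d_3\le d_1d_2d_3+2\le n+2,$$
with equality throughout exactly when two terms are $1$ and the third is $n$. This says that $A=0$, $B=0$ or $A=-B$.

*Case $\varepsilon=-1$.* For even $j$, it follows an $A$-edge backwards, a spoke, two $B$-edges forwards and a spoke. For odd $j$, interchange backwards and forwards. It enters $u_{j\mp(A-2B)}$. The faces without spokes are the two $A$-cycles. So there are $2+(n,A-2B)$ faces, which is $n+2$ exactly when $A=2B$.

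This proves both directions of the classification.

Finally, if $B=0$, each $B$-edge is a loop bounding a face. Slide each attaching curve $x_jx_{j+m}x_{j+m}^{-1}$ across this face and off the adjoining handle. The $j$th curve then crosses the $j$th handle once and no other. The handles cancel, so the manifold is a ball and $K$ is a spine of $S^3$. ∎

## 4. Three angle assignments

**Proposition 1.** *$K$ is aspherical and $G\neq1$ in each of the following cases:*

- *(a) $A$ and $B$ have order at least 4, and $A\ne\pm B$, $A\neq\pm2B$, $B\ne\pm2A$;*
- *(b) $A$ has order 3 and $n\ge12$;*
- *(c) $A=-2B$ and $n\ge10$.*

*Proof.* Otherwise (T1) gives a reduced diagram that is either a sphere or a disc with a single boundary edge, labelled $x_0$. If it has $f$ triangles, then it has $(f+4)/2$ or $(f+1)/2$ interior vertices respectively. We assign non-negative angles with sum at most $\pi$ in each triangle and at least $2\pi$ at each interior vertex. This gives the contradiction $\pi(f+1)\le\pi f$.

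"Reduced" means that sides glued together have different numbers. So the corners around an interior vertex form a closed walk in $\Gamma$ without backtracking. The walk is either *pure*, winding round one $A$- or $B$-cycle, or *mixed*. A mixed walk alternates between $r\ge1$ runs of $A$-edges and $r$ runs of $B$-edges, separated by $2r$ spokes. Each run is a directed path, with a tail and a head.

Let $I$ and $J$ be the numbers of $A$- and $B$-edges in the walk. Let $\alpha$ and $\beta$ be the same counts, signed by direction. Since the walk closes up,
$$\alpha A+\beta B=0.\tag{2}$$

For a triangle in the diagram, let $p_s\ne s$ be the number of the side glued to its side $s$. On the boundary edge, choose either value. The table in Section 2 shows:

- its $A$-edge has an $A$-edge as neighbour at its tail iff $p_1=3$, and at its head iff $p_3=1$;
- its $B$-edge has a $B$-edge as neighbour at its tail iff $p_2=3$, and at its head iff $p_3=2$;
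- its spoke meets a $B$-run at the tail if $p_1=2$, and at the head if $p_1=3$;
- its spoke meets an $A$-run at the tail if $p_2=1$, and at the head if $p_2=3$.

Call an $A$-edge *inner* if $(p_1,p_3)=(3,1)$, and a $B$-edge *inner* if $(p_2,p_3)=(3,2)$. This means that both its neighbours are of its own kind. No triangle has two inner corners, because they require different values of $p_3$.

**(a)** Give $A$- and $B$-edges the angle $\pi/2$, and spokes the angle $0$. If $r\ge2$, then $I+J\ge4$. For pure walks and for $r=1$, the same inequality follows from (2) and the hypotheses.

**(b)** Measure angles in units of $\pi/6$, so that each vertex needs 12. Give the $A$-edge, $B$-edge and spoke of a triangle the angles

- $(4,1,1)$ if the $A$-edge is inner,
- $(1,3,2)$ if the $B$-edge is inner,
- $(1,1,4)$ otherwise.

Since $B$ generates $\mathbb Z_n/\langle A\rangle$, equation (2) makes $\beta$ a multiple of $n/3\ge4$. Pure walks therefore get $4I\ge12$ or $3J\ge12$.

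A spoke at the tail of a $B$-run gets at least 2. So a mixed walk gets at least $I+J+3r$. This suffices if $r\ge3$, or if $r=2$ and $J\ge4$. Two cases remain.

If $r=1$, then $J\ge4$. Two inner $B$-edges add 4 to the bound, giving at least $1+4+3+4=12$.

If $r=2$ and $J\le3$, then $\beta=0$, so the two $B$-runs point in opposite directions. Their tails therefore face the same $A$-run, and some spoke joins two tails. That spoke gets 4 rather than 2, giving at least $2+2+6+2=12$.

**(c)** Measure angles in units of $\pi/5$, so that each vertex needs 10. Colour side $s$ of a triangle black if $p_s$ is the larger of its two possible values, and white otherwise. Give a corner the angle 2 if its two sides differ in colour, and 1 otherwise. Each triangle then has sum 3 or 5. By the list above, the corners of angle 2 are:

- $A$-edges that are inner or form a run of length one;
- the two end edges of a $B$-run of length at least two;
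- spokes joining a head to a tail.

In particular, an $A$-run of length $l$ gets $\max(2,2l-2)$.

Here $B$ is a unit, so (2) says $\beta\equiv2\alpha\pmod n$. Pure walks get $2I\ge n$ or $J\ge n$. A mixed walk gets at least $5r$, so we may assume $r=1$.

If $\beta=2\alpha$, the two runs point the same way and $J\ge2$. The $A$-run, the $B$-run and the spokes then contribute at least $2+4+4=10$. Otherwise the walk gets at least
$$(2I-2)+J+2\ \ge\ |\beta-2\alpha|\ \ge\ n\ \ge\ 10.\qquad ∎$$

## 5. Infinite 3-manifold groups

Let $\theta$ be the automorphism $x_i\mapsto x_{i+1}$. Let $E=G\rtimes\langle t\mid t^n\rangle$, where $tgt^{-1}=\theta(g)$.

**Lemma 2.** *If $G$ is an infinite 3-manifold group, then $G$ is torsion-free, and $G=\pi_1M$ for a compact aspherical 3-manifold $M$ with $\chi(M)\le0$.*

*Proof.* The elements $a=t^A$, $b=t^B$ and $y=x_0t^m$ generate $E$, and
$$y^2b=x_kt^{m+k}=ay .$$
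Let $E$ act on a tree. The finite group $\langle t\rangle$ fixes a point $P$. Then $y^2P=ayP$, so $d(P,y^2P)=d(P,yP)$. This is impossible for a translation along an axis, so $y$ has a fixed point. The products
$$a^{-1}b,\qquad yb=y^{-1}ay,\qquad a^{-1}y=yb^{-1}y^{-1}$$
have finite order, so they have fixed points too. By (T2), $E$ is one-ended, and hence so are its subgroups of finite index.

By (T3), $G=\pi_1M$ with $M$ compact, and we cap off any boundary spheres. Let $G^+$ be the orientation-preserving subgroup, of index at most 2. The corresponding cover, with its boundary spheres capped, is aspherical by (T3). So $G^+$ is torsion-free.

Suppose that $g\in G$ is a non-trivial element of finite order. Then $g$, $\theta^m(g)$ and $\theta^k(g)$ all lie outside $G^+$, and hence so does $g\,\theta^m(g)\,\theta^k(g)^{-1}$. But $1+\theta^m-\theta^k$ annihilates $G/G'$, so this product lies in $G'\le G^+$, a contradiction.

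Thus $G$ is torsion-free. It follows that $\partial M$ contains no projective plane, since one would carry an orientation-reversing loop of order 2. So the cover needed no caps, $M$ is aspherical, and $\chi(M)=\frac12\chi(\partial M)\le0$. ∎

**Corollary 3.** *The groups in Proposition 1, and the groups $F(2,n)$ with $n\ge9$ odd, are not 3-manifold groups.*

*Proof.* In Proposition 1, $G$ is non-trivial and torsion-free, hence infinite. The manifold in Lemma 2 would be homotopy equivalent to $K$. But $\chi(K)=1$.

In $F(2,n)$, put $g_i=x_ix_{i+1}x_i^{-1}x_{i+1}^{-1}$. Substituting $x_{i+2}=x_ix_{i+1}$ gives $g_{i+1}=g_i^{-1}$, so $g_0^2=1$ for odd $n$. If $F(2,n)$ were a 3-manifold group, (F) and Lemma 2 would give $g_0=1$. Then $F(2,n)=\langle x_0,x_1\rangle$ would be infinite and abelian. But its abelianisation is finite, since $z^2-z-1$ vanishes at no root of unity. ∎

## 6. Four small groups

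**Lemma 4.** *Let $G$ be a 3-manifold group with $G/G'$ finite, let $N$ be $G$ or $G'$, and let $p$ be prime. If $V=H_1(N;\mathbb F_p)$ has dimension at least 3, then $V$ carries a non-zero symmetric bilinear form invariant under $G$ and $t^2$.*

*Proof.* If $G$ were finite, then by (T4) a Sylow $p$-subgroup of $N$ would be cyclic or generalised quaternion. It would have two generators and could not map onto $V$. So $G$ is infinite.

Take $M$ from Lemma 2. Since $b_1(M)=0$ and $\chi(M)\le0$, we have $b_3(M)=1$. So $M$ and its cover $M_N$ with group $N$ are closed, orientable and aspherical. Conjugation by an element of $E$ is induced by a self-homotopy equivalence of $M_N$. Its degree defines a homomorphism $E\to\{\pm1\}$. This kills $t^2$, and it kills $G$, which acts by orientation-preserving deck transformations.

If $H_1(N)$ is finite, then $G$ and $t^2$ therefore preserve its linking form $\lambda$, which is symmetric and non-degenerate. Let $p^e$ be the exponent of the $p$-part of $H_1(N)$. On that part, $p^{e-1}\lambda$ induces the required form on $V$.

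If $H_1(N)$ is infinite, sum a positive definite integral form on $H_1(N)/\text{torsion}$ over the finite group $E/N$. Divide by the greatest common divisor of its values, and reduce mod $p$. ∎

**Proposition 5.** *$G=H(n,3)$ is not a 3-manifold group for $n=6,7,8,9$.*

*Proof.* In each case we contradict Lemma 4. Let $\mathbb F$ be the algebraic closure of $\mathbb F_p$.

We have $G/G'=\mathbb Z[t]/(t^3-t+1,\ t^n-1)$, with $x_i$ corresponding to $t^i$. Modulo $t^3-t+1$, the element $t$ is a unit, and we obtain:

| $n$ | 6 | 7 | 8 | 9 |
|---|---|---|---|---|
| $t^n-1$ | $t(t-2)$ | $2t^5$ | $t^3(2t-1)$ | $t^5(2-t)$ |
| $G/G'$ | $\mathbb Z_7,\ t=2$ | $\mathbb F_8$ | $\mathbb Z_5,\ t=3$ | $\mathbb Z_7,\ t=2$ |

If $\xi$ is a primitive seventh root of unity, the set $\{\xi,\xi^2,\xi^4\}$ contains the inverse of none of its members. Therefore:

$(*)$ *An operator with this set of eigenvalues preserves no non-zero bilinear form.*

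**The case $n=7$.** Take $N=G$ and $p=2$. Then $\dim V=3$, and $(*)$ applies to $t^2$.

In the other cases we take $N=G'$ and $p$ prime to $|G/G'|$. Restriction identifies the eigenspaces of $x_0$ on $\operatorname{Hom}(G',\mathbb F)=V^*\otimes\mathbb F$ with the twisted cohomology groups $H^1(G;\mathbb F_\psi)$, where $\psi$ ranges over the characters $G\to\mathbb F^\times$. The trivial character contributes nothing.

For $\psi\ne1$, put $\zeta_i=\psi(x_i)$ and $\zeta=\zeta_0$. A cocycle is a sequence $(c_i)_{i\in\mathbb Z_n}$ with
$$c_{i+1}=c_i+\zeta_ic_{i+3}.\tag{3}$$
The coboundaries form the line spanned by $(\zeta_i-1)$.

**The cases $n=6,9$.** Take $p=2$. Here $\zeta_i=\zeta^{2^i}$ has period 3. Let $L$ denote the shift by 3. Applying (3) three times shows that cocycles correspond to sequences $(c_0,c_3,\dots)$ of period $n/3$ annihilated by
$$Q(L)=(1+\zeta L)(1+\zeta^2L)(1+\zeta^4L)-L .$$
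So the space of cocycles has dimension $\deg\gcd(Q,\ L^{n/3}-1)$:

| minimal polynomial of $\zeta$ | $Q$ | dimension, $n=6$ | dimension, $n=9$ |
|---|---|---|---|
| $z^3+z+1$ | $(1+L)^3$ | 2 | 1 |
| $z^3+z^2+1$ | $1+L^3$ | 1 | 3 |

For each $n$, exactly one row has non-zero cohomology. Hence $\dim V\ge3$, and $(*)$ applies to $x_0$.

**The case $n=8$.** Take $p=3$. Here $\zeta^5=1$, and $\zeta_i$ has period 4 with values $\zeta,\zeta^3,\zeta^4,\zeta^2$. The space of cocycles is the sum of the two subspaces on which $c_{i+4}=\delta c_i$, for $\delta=\pm1$. On such a subspace, (3) reads $c_{i+1}=c_i+\eta_ic_{i-1}$, where $\eta_i=\delta\zeta_i$. So the subspace is isomorphic to the $\delta$-eigenspace of
$$T=\begin{pmatrix}1&\eta_3\\1&0\end{pmatrix}\cdots\begin{pmatrix}1&\eta_0\\1&0\end{pmatrix}
=\begin{pmatrix}(1+\eta_1)(1+\eta_3)+\eta_2&\eta_0(1+\eta_2+\eta_3)\\ 1+\eta_1+\eta_2&\eta_0(1+\eta_2)\end{pmatrix}.$$
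This matrix has determinant 1 and trace $3-\delta=2\delta$, so $\delta$ is its only eigenvalue. Its lower left entry is non-zero, because $\zeta$ has minimal polynomial $1+z+z^2+z^3+z^4$ over $\mathbb F_3$. So each of the two subspaces is a line. The line with $\delta=1$ consists of the coboundaries.

Thus $V\otimes\mathbb F$ is the sum of four eigenlines of $x_0$, one for each primitive fifth root of unity, and $t^4$ acts on it as $-1$.

Let $(\ ,\ )$ be a symmetric form invariant under $G$ and $t^2$, and let $v$ span the $\zeta$-eigenline. Then $v$ is orthogonal to every eigenline except possibly that of $\zeta^{-1}$. That line is spanned by $t^2v$, because $t^2$ inverts $G/G'$. But
$$(v,t^2v)=(t^2v,t^4v)=-(v,t^2v).$$
So the form is zero. ∎

## 7. Proof of Theorem A

**Sufficiency.** Cases 2 and 3 follow from Theorem B and (F), since finite cyclic groups are the groups of lens spaces. It remains to identify the groups in case 1.

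If $A$ or $B$ is $0$, the relations kill every generator. If $A=B$, they read $x_{i+k}=x_i^2$ with $k$ a unit, so $G\cong\mathbb Z_{2^n-1}$.

Otherwise we may assume $k=n/2$, since swapping $A$ and $B$ replaces $m$ by $-m$. The $i$th and $(i+k)$th relations give $x_{i+m}x_{i+m+k}=1$. So the relations are equivalent to
$$x_{i+k}=x_i^{-1},\qquad x_{i+m}=x_i^{-2}.$$
As $\gcd(m,k)=1$, each subscript is uniquely $jm$ or $jm+k$ with $0\le j<k$. Hence $G=\langle x_0\rangle$. The one remaining relation, obtained by computing $x_{km}$ in two ways, is $x_0^{(-2)^k}=x_0^{(-1)^m}$. So $G$ has order $2^k-(-1)^{m+k}$.

**Necessity.** Suppose that none of 1–3 holds. Then $A$ and $B$ have order at least 3, and $A\ne\pm B$. Up to swapping $A$ and $B$, take the first of the following cases that applies.

- **$A=2B$.** Then $n$ is odd and $n\ge9$. Apply Corollary 3.
- **$A=-2B$.** Then $n\ge6$, since $n=3,4,5$ give $A=B$, $2A=0$ and $B=2A$ respectively. Apply Proposition 5 if $n\le9$, and Corollary 3 with Proposition 1(c) if $n\ge10$.
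- **$A$ has order 3.** Then $n\ge12$, since $n=3$ gives $A=\pm B$, $n=6$ gives $A=\pm2B$, and $n=9$ is excluded. Apply Corollary 3 with Proposition 1(b).
- **All other parameters.** Apply Corollary 3 with Proposition 1(a).

In every case, $G$ is not a 3-manifold group. ∎
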